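# Spin–Charge Separation in Dilute Fermi Gases in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dynamics of a quantum spin chain from the Schrödinger equation of the one-dimensional spin-$J$ Fermi gas at low density. The pair potential is a general repulsive one, possibly spin dependent, and the thermodynamic limit may be taken first. For spin $1/2$ and a scalar potential, the chain is the Heisenberg antiferromagnet. We also prove that positions and spins become independent in all states of low energy, that the momentum distribution of such states is given by the formula of Ogata and Shiba, and that the spins in ground states and Gibbs states of the gas approach equilibrium states of the chain.

## 1 Introduction

At low density, a quantum gas is expected to depend on its interaction through a few scattering parameters only. In one dimension, the rigorous study of this universality was started by Agerskov, Reuvers and Solovej [1, 2]. In [1], they consider $N$ fermions of spin $J$ in an interval of length $L$, with Hamiltonian

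$$H=-\sum_{i=1}^N\partial_i^2+\sum_{i<j}V^{i,j}(x_i-x_j),\tag{1.1}$$

and expand the ground state energy in the density $\rho=N/L$ as

$$\frac{\pi^2}{3}N\rho^2+\rho^3\inf\operatorname{spec}h+\dots,\qquad h:=\frac{2\pi^2}{3}\sum_{k=1}^{N-1}\mathsf A^{k,k+1}.\tag{1.2}$$

Here $\mathsf A$ is the scattering length matrix of $V$, which acts on two spins. They prove (1.2) for scalar potentials, where $h$ is the Lai–Sutherland chain up to constants. For general spin-dependent potentials, they prove it as an upper bound.

An energy expansion does not show that the gas behaves like a spin chain. In [1, Section 2.4], it is asked how far the chain governs the gas beyond its ground state energy, with momentum distributions and positive temperature as examples. We answer this to leading order in the density, and we include the time evolution.

The expected picture is as follows. Number the particles from left to right. A state is then a function $\psi$ of the ordered positions with values in a chain of $N$ spins, and at low energy one expects

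$$H\approx H_F\otimes 1+\rho^3\,1\otimes h,\tag{1.3}$$

where $H_F$ describes free spinless fermions. This is the strong-coupling form of *spin–charge separation*. The positions (or charges) evolve on the time scale $\rho^{-2}$, and the spins evolve independently on the longer scale $\rho^{-3}$.

The second term in (1.3) can be read off from a current. When the gap $r$ between two neighbours is small but exceeds the range of $V$, we should have $\psi\approx(r-\mathsf A)\chi$, with $\chi$ independent of $r$. The current of a spin observable $O$ leaving this collision is

$$4\operatorname{Im}\langle\psi,O\,\partial_r\psi\rangle=2\langle\chi,i[\mathsf A,O]\chi\rangle .$$

Small gaps in the Fermi sea have probability density $\frac{\pi^2}{3}\rho^3r^2$. If spins and gaps are independent, $\langle O\rangle$ therefore changes at the rate $\rho^3\langle i[h,O]\rangle$.

For fixed $N$, statements like (1.3) belong to degenerate perturbation theory. That argument breaks down in a large system, where the gap above the Fermi sea is of order $\rho^2/N$ and the perturbation is of order $N\rho^3$. The charges form a gapless medium coupled to the spins, and we have to show that this coupling has no effect during a time $\rho^{-3}$.

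In the physics literature, the factorization of the wave function goes back to the work of Ogata and Shiba [3] on the Hubbard model. Effective chains for continuum gases were obtained in [4–7], and the resulting momentum distributions were computed in [3, 8, 9]. These works rely on the Bethe ansatz or on perturbation theory, without error bounds uniform in $N$. Spin chains in the ordered labelling, and the separation of spin and charge in time, have been observed with cold atoms [10–12].

Our main result is a proof of the effective spin dynamics for general potentials, uniformly in the size of the system. To our knowledge, this has not been proved before even for contact interactions.

Section 2 states the results. Section 3 contains a priori bounds. Section 4 proves the independence of spins and positions and computes the momentum distribution. Section 5 describes the wave function near a collision, and Section 6 treats dynamics and equilibrium.

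### 1.1 Weak coupling and Luttinger theory

At weak coupling, renormalization group methods give detailed information on one-dimensional fermions with spin, including critical exponents [13]. As explained in [1, Section 1.1], low density corresponds to strong coupling, where these methods do not apply. Our results are of a different kind. They identify the limiting local states and their dynamics, and they do not give the decay of correlations at a fixed positive density.

## 2 Main results

### 2.1 The dynamics of the dilute spin-$J$ Fermi gas

Let $n=2J+1$, and let $P_S$ and $P_A$ project onto the symmetric and antisymmetric subspaces of $\mathbb C^n\otimes\mathbb C^n$. We use the potentials of [1, Section 4].

**Assumption 1.** $V$ is an even, positive semidefinite, compactly supported matrix-valued measure that commutes with $P_S$. It is the sum of a positive scalar measure, which may be infinite as for a hard core, and a finite matrix-valued measure. Its scattering length matrix $\mathsf A$ (see Section 3.1) is finite. The unit of length is chosen so that $\operatorname{supp}V\subset(-1,1)$.

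This covers every non-zero repulsive scalar potential of compact support. In that case $\mathsf A=a_eP_A+a_oP_S$, where $a_e$ and $a_o$ are the even- and odd-wave scattering lengths.

We define $H$ as a quadratic form with Dirichlet conditions on $[0,L]$. Restriction to $\Omega=\{0<x_1<\dots<x_N<L\}$ gives the unitary identification

$$\textstyle\bigwedge^NL^2([0,L];\mathbb C^n)\cong L^2(\Omega)\otimes(\mathbb C^n)^{\otimes N}.\tag{2.1}$$

The *spin state* $\Gamma$ of the gas is the reduced density matrix on the second factor. For an operator $O$ on $m$ spins, $O_j$ denotes its copy on the spins $j+1,\dots,j+m$. Sums over $j$ run over the values for which the summand is defined.

By the *dilute limit* we mean $\rho\to0$ and $\rho N\to\infty$, with no upper restriction on $N$. A family of pure or mixed states has *low energy* if, for some fixed $K$,

$$\langle H\rangle\le\frac{\pi^2}{3}N\rho^2(1+K\rho).\tag{2.2}$$

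**Theorem 2 (Effective dynamics).** *Consider states of low energy, and let $\Gamma(t)$ be the spin state after evolution with $e^{-itH/\rho^3}$. For every $t_0>0$ and every operator $O$ on finitely many spins,*

$$\sup_{|t|\le t_0}\frac1N\sum_j\Big|\operatorname{tr}\big[O_j\Gamma(t)\big]-\operatorname{tr}\big[O_j\,e^{-ith}\Gamma(0)e^{ith}\big]\Big|\longrightarrow0$$

*in the dilute limit, uniformly over all states satisfying (2.2).*

**Remark 3.** Every $\Gamma(0)$ occurs. Indeed, its product with the ground state of hard rods of length $1$ satisfies (2.2). The theorem needs no translation invariance and no prepared short-distance correlations. The average over $j$ is needed because (2.2) allows a small fraction of the particles to be strongly excited.

### 2.2 Ideas used in the proof

We first adapt the ground state substitution of [1, Section 5.1] to obtain a priori bounds that follow from (2.2) alone, and hence hold at all times. Dense clusters, which obstruct the matrix-valued case in [1], are controlled by the Pauli principle.

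The positions are then locally close to the Fermi sea. This does not yet make them independent of the spins, because the label of a particle depends on all particles to its left. We use that the Fermi sea has only logarithmic entanglement entropy, so conditioning on the spins cannot produce a large deviation of the gaps. The large deviation bound comes from convexity of the logarithmic interaction, a tool familiar from random matrix theory [14].

Finally, near a collision we split $\psi$ into a scattering solution and a remainder. Both may contribute to the spin current at the same order. Terms linear in the remainder vanish after time averaging, by a variant of the oscillating test function method [15]. Quadratic terms are suppressed by measuring the current with a logarithmic cut-off.

### 2.3 Momentum distributions and equilibrium states

The ground state of free spinless fermions of unit density is the quasi-free state with kernel $\mathsf K(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}$. Its positions form the sine process. Let $\mathbb P$ be the law of the gap sequence of this process, seen from a typical point, and let $\bar f$ be the $\mathbb P$-expectation of $f$.

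For $s\ge0$, define $w_j(s)$ by Lenard's series [16],

$$\sum_{j\ge0}w_j(s)z^j=\sum_{l\ge0}\frac{(z-1)^l}{l!}\int_{(0,s)^l}\det\begin{pmatrix}\mathsf K(s,0)&\mathsf K(s,y_b)\\ \mathsf K(y_a,0)&\mathsf K(y_a,y_b)\end{pmatrix}_{a,b=1}^{l}dy.$$

By Wick's rule, $w_j(s)$ is the free Fermi amplitude for moving a particle from $0$ to $s$ past exactly $j$ others. The corresponding operation on $j+1$ spins is

$$C_j^{\sigma\sigma'}=\sum_{\sigma_1,\dots,\sigma_j}|\sigma_1\dots\sigma_j\sigma\rangle\langle\sigma'\sigma_1\dots\sigma_j| .$$

For a state of the gas, with field operators $a_\sigma(x)$, put

$$\omega_\rho(O)=\frac1N\sum_j\langle O_j\rangle,\qquad \gamma_{\sigma\sigma'}(s)=\frac1N\int\langle a_\sigma^*(x+s/\rho)\,a_{\sigma'}(x)\rangle\,dx .$$

The function $\gamma$ is the Fourier transform of the momentum distribution, in units of $\rho$.

**Theorem 4 (Factorization and momentum distribution).** *The following hold in the dilute limit, uniformly over states satisfying (2.2).*

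*(a) Let $f$ be a bounded measurable function of finitely many gaps, and let $f_k$ be its value on the rescaled gaps $\rho(x_{i+1}-x_i)$ around particle $k$. If the spin operators $B_k$ have norm at most $1$ and act within a fixed distance of $k$, then*

$$\frac1N\sum_k\big|\langle f_kB_k\rangle-\bar f\,\langle B_k\rangle\big|\longrightarrow0 .$$

*(b) Locally uniformly in $s\geq 0$,*

$$\gamma_{\sigma\sigma'}(s)-\sum_{j\ge0}w_j(s)\,\omega_\rho\big(C_j^{\sigma\sigma'}\big)\longrightarrow0 .\tag{2.3}$$

Formula (2.3) is the continuum version of the Ogata–Shiba formula [3, 8, 9]. Together with Theorem 2, it gives the time evolution of the momentum distribution. The next theorem identifies $\omega_\rho$ in equilibrium.

**Theorem 5 (Equilibrium).** *Let $\beta_\rho\to\beta\in(0,\infty]$. Consider the Gibbs state proportional to $e^{-\beta_\rho H/\rho^3}$, or any ground state of $H$ if $\beta_\rho=\infty$. These states have low energy, and in the dilute limit the following hold.*

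*(a) If $\beta<\infty$, then $\omega_\rho$ converges to the unique KMS state of the infinite chain $h$ at inverse temperature $\beta$.*

*(b) If $\beta=\infty$, every limit point of $\omega_\rho$ is a translation-invariant ground state of the infinite chain.*

The proof also supplies the missing lower bound for matrix-valued potentials.

**Corollary 6.** *In the dilute limit, $\inf\operatorname{spec}H=\frac{\pi^2}{3}N\rho^2+\rho^3\inf\operatorname{spec}h+o(N\rho^3)$.*

### 2.4 Open problems

We obtain no rate of convergence. At zero temperature we identify the spin state only up to the choice of a ground state of the chain, whose uniqueness we do not address.

The Luttinger exponents at fixed density, including the one predicted for bosons in [2, Section 1.5], remain open for general potentials. It would also be interesting to let the charges perform a macroscopic flow, in which case the exchange coupling should follow the cube of the local density.

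## 3 Preparatory facts

### 3.1 Scaling and the two-body problem

From now on we measure lengths in units of $1/\rho$ and write $\varepsilon=\rho$. The box is $[0,N]$, the potential is $V_\varepsilon=\varepsilon^{-2}V(\cdot/\varepsilon)$, and the evolution in Theorem 2 is $e^{-itH/\varepsilon}$. The quadratic form of $H$ is

$$Q(\psi)=\int_\Omega|\nabla\psi|^2+\mathcal V(\psi),\qquad\mathcal V(\psi)=\sum_{i<j}\int_\Omega\langle\psi,V^{i,j}_\varepsilon(x_j-x_i)\psi\rangle .$$

An atom of $V$ at the origin is counted with half its weight. Antisymmetry becomes the condition $P_S^{k,k+1}\psi=0$ on the face $\{x_k=x_{k+1}\}$. We extend $\psi$ by zero outside the box. Mixed states are purified by adding an auxiliary Hilbert space to the spin space.

For a normalized $\psi$ we define $e$ by

$$Q(\psi)=\frac{\pi^2}{3}N+e\,\varepsilon N,$$

so that low energy means that $e$ is bounded above. Constants $C,c$ may depend on $V$, $J$, $K$ and the observables considered. All limits below are proved for arbitrary sequences of low-energy states, and are therefore uniform over such states and in time.

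Let $r_k=x_{k+1}-x_k$ and $\mathfrak d_k=\frac12(\partial_{k+1}-\partial_k)$. For a given $k$ we use the coordinates $r=r_k$ and $X_\perp$, where $X_\perp$ consists of $\bar x=\frac12(x_k+x_{k+1})$ and the other positions. Fixing $X_\perp$ defines a *$k$-line*. It starts on the face $r=0$, and $\partial_r=\mathfrak d_k$ along it. Integrals along a line stop where it leaves the ordered sector.

A spin-valued function $p$ on the half-line is *admissible* if $P_Sp(0)=0$ and its energy

$$q_Y(p)=\int_0^Y2|p'|^2+\langle p,Vp\rangle$$

is finite for all finite $Y$. We write $q=q_\infty$. The scattering solution of [1, Section 3] can be normalized to a matrix function $F$ with admissible columns such that, for $y,Y\ge1$ and admissible $p$,

$$F(y)=y-\mathsf A,\qquad q_Y(F\chi,p)=2\langle\chi,p(Y)\rangle .\tag{3.1}$$

The matrix $\mathsf A$ is Hermitian and $\mathsf A<1$. If $p=F\chi+\zeta$ with $\zeta(Y)=0$, then (3.1) gives

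$$q_Y(p)=2\langle\chi,(Y-\mathsf A)\chi\rangle+q_Y(\zeta).\tag{3.2}$$

Taking $Y=1$, and using that $\mathsf A$ is finite, we obtain

$$\sup_{[0,1]}|p|^2\le C\,q_1(p).\tag{3.3}$$

We also need Hardy's inequality, which follows by partial integration:

$$\int_0^b\frac{|\varphi|^2}{(r+\varepsilon)^2}\,dr\le\frac2\varepsilon|\varphi(0)|^2+4\int_0^b|\varphi'|^2\,dr .\tag{3.4}$$

### 3.2 A priori bounds

Define the weight on the faces and the short-distance energy by

$$\Phi=\sum_k\int|\psi(0,X_\perp)|^2dX_\perp,\qquad\mathcal N=\sum_k\int_{\{r_k\le n\varepsilon\}}|\mathfrak d_k\psi|^2+\mathcal V(\psi).$$

**Lemma 7.** *For every $\psi$ in the form domain, $\Phi\le C\varepsilon\mathcal N$.*

*Proof.* By scaling, take $\varepsilon=1$. For a point on the $k$-th face, consider the maximal run $x_i,\dots,x_j$ that contains $x_k,x_{k+1}$ and has all its gaps below $1$.

*Runs with at most $n$ particles.* Move $x_i,\dots,x_k$ rigidly to the left and $x_{k+1},\dots,x_j$ rigidly to the right, at fixed centre of mass, until $r_k=1$. This path stays in the ordered sector. Its direction is a bounded linear combination of $\mathfrak d_i,\dots,\mathfrak d_{j-1}$. Apply (3.3) along the path and integrate over the starting points with given $i,j,k$. Each term of $\mathcal N$ is used a bounded number of times.

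*Longer runs.* Now $x_k,x_{k+1}$ belong to a block of $n+1$ consecutive particles of diameter at most $n$. Fix the centre of mass of the block and all other particles. The gap vectors of the block with diameter at most $n$ form a convex polytope $\Delta\subset\mathbb R^n_+$. It is cut out by at most three linear constraints with coefficients in $[\frac1{n+1},1]$. Hence, for some $d\le n$,

$$\{\textstyle\sum_l r_l\le d\}\subset\Delta\subset\{\sum_l r_l\le(n+1)d\}.$$

Let $\bar\psi$ be the mean of $\psi$ over $\Delta$. The Poincaré and trace inequalities hold uniformly for such convex sets, and give

$$\int_{\partial\Delta}|\psi-\bar\psi|^2\le Cd\int_\Delta|\nabla\psi|^2 .$$

Each face $\{r_l=0\}$ has area at least $cd^{n-1}$, and $P_S^{l,l+1}\psi=0$ there. There is no totally antisymmetric state of $n+1$ spins, so $\sum_lP_S^{l,l+1}\ge c>0$. It follows that $d^{n-1}|\bar\psi|^2\le Cd\int_\Delta|\nabla\psi|^2$, and thus

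$$\int_{\partial\Delta}|\psi|^2\le C\int_\Delta|\nabla\psi|^2.$$

The derivatives on $\Delta$ are combinations of the $\mathfrak d_l$ in the block, whose gaps are at most $n$. We integrate over the fixed coordinates and sum over the blocks. ∎

Next we use the substitution with inserted gaps from [1, Section 5.1], in a periodic version. Extend the positions by $x_{i+N}=x_i+N+1$. For $\ell=\lambda\varepsilon$, put $z_i=x_i+i\ell$ and $\mathcal L=N+1+N\ell$, and let

$$U=\prod_{1\le i<j\le N}\sin\frac{\pi(z_j-z_i)}{\mathcal L}.$$

This is a free Fermi ground state on a ring. It is positive on $\overline\Omega$, and $-\Delta U=E_\ell U$ with

$$E_\ell=\frac{\pi^2N(N^2-1)}{3\mathcal L^2}\ge\frac{\pi^2}{3}N(1-2\ell)-C.$$

The partial fraction expansion of the cotangent gives

$$g_k:=\mathfrak d_k\log U=\frac1{r_k+\ell}-\frac{r_k+\ell}{2}\sum_{i\in\mathbb Z\setminus\{k,k+1\}}\frac1{(z_i-z_k)(z_i-z_{k+1})}.\tag{3.5}$$

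In particular $g_k\le1/\ell$ everywhere, and $|g_k|\le C/\ell$ when $r_k\le\ell$. Write $D=\nabla-\nabla\log U$ and $D_k=\mathfrak d_k-g_k$. Partial integration gives

$$\int|\nabla\psi|^2=E_\ell+\int|D\psi|^2-2\sum_k\int_{\{r_k=0\}}g_k|\psi|^2,$$

and hence

$$\int|D\psi|^2+\mathcal V(\psi)\le Q(\psi)-E_\ell+\frac2\ell\Phi .\tag{3.6}$$

**Proposition 8.** *For states of low energy,*

$$\Phi\le C\varepsilon^2N,\quad\mathcal V(\psi)\le C\varepsilon N,\quad\sum_k\int_{\{r_k\le\varepsilon\}}|\psi|^2\le C\varepsilon^3N,\quad\sum_k\big\langle(r_k+\varepsilon)^{-2}\big\rangle\le CN.\tag{3.7}$$

*Moreover, for $\ell=\lambda\varepsilon$ with $\lambda\ge1$,*

$$\int|D\psi|^2+\mathcal V(\psi)\le\varepsilon N\Big(e+\frac{2\pi^2}{3}\lambda+\frac C\lambda\Big)+C.\tag{3.8}$$

*Proof.* By Lemma 7 and (3.4), $\sum_k\int_{\{r_k\le n\varepsilon\}}|\psi|^2\le C\varepsilon^2\mathcal N$. For $\lambda\ge n$, the bound $|g_k|\le C/\ell$, inequality (3.6) and Lemma 7 give

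$$\mathcal N\le C\Big(\int|D\psi|^2+\mathcal V(\psi)\Big)+\frac{C}{\lambda^2}\mathcal N\le C\big(Q(\psi)-E_\ell\big)+\frac C\lambda\mathcal N .$$

Choosing a large fixed $\lambda$, we find $\mathcal N\le C\varepsilon N$. This proves the first three bounds in (3.7), and the fourth follows from (3.4). Inserting the bound on $\Phi$ in (3.6) gives (3.8). ∎

## 4 Factorization and the momentum distribution

### 4.1 The state of the charges

Identify $L^2(\Omega)$ with a space of spinless fermions on a ring of length $N+1$, and treat the spins as auxiliary variables. Let $\varrho^\varepsilon_\Lambda$ be the reduced state of these fermions in an interval of length $\Lambda$, averaged over the position of the interval. Let $\varrho_\Lambda$ be the corresponding reduced state of the Fermi sea.

**Lemma 9.** *For each $\Lambda$, $\varrho_\Lambda^\varepsilon\to\varrho_\Lambda$ in trace norm.*

*Proof.* Let $\tilde\psi$ be the normalized extension of $\psi$ that is antisymmetric in the positions alone. It may jump where two particles meet. We therefore set $\psi_1=\min(1,d_1/\varepsilon)\tilde\psi$, where $d_1$ is the distance from $x_1$ to the nearest other particle. By (3.7),

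$$\|\tilde\psi-\psi_1\|^2\le C\varepsilon^3,\qquad\|\partial_1\psi_1\|\le\sqrt{Q(\psi)/N}+C\sqrt\varepsilon .$$

The momentum occupation numbers $n_p\in[0,1]$ of $\tilde\psi$ thus satisfy

$$\sum_p\min(p^2,4\pi^2)\,n_p\le\frac{\pi^2}{3}N+o(N),\qquad\sum_pn_p=N.$$

This forces $\sum_p|n_p-1_{\{|p|\le\pi\}}|=o(N)$.

In the translation-averaged state, smeared annihilation operators with momenta outside $[-\pi,\pi]$, and creation operators with momenta inside, consequently act as zero in the limit. Normal ordering shows that all smeared correlation functions converge to those of the Fermi sea.

The mean particle number in the interval converges as well. Hence the mean occupation outside a large finite set of modes is small, and the convergence holds in trace norm. ∎

Since its law and its mean both converge, the particle number in the interval is uniformly integrable. Covering the ring by long intervals, we obtain

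$$\frac1N\sum_k\langle f_k\rangle\longrightarrow\bar f\tag{4.1}$$

for every bounded measurable function $f$ of finitely many gaps.

### 4.2 Proof of Theorem 4(a)

By (4.1) and approximation in $L^1(\mathbb P)$, we may assume that $f$ is real and smooth, with compact support in the positive gap variables.

We absorb phases into the $B_k$, take Hermitian parts, and restrict $k$ to one residue class modulo a large fixed integer. The $B_k$ then commute. Measuring them gives random numbers $a_k\in[-1,1]$, jointly distributed with the positions, and we set $a_k=0$ outside the residue class. It suffices to prove

$$\Big\langle\frac1N\sum_ka_k(f_k-\bar f)\Big\rangle\longrightarrow0 .\tag{4.2}$$

*Large deviations in the Fermi sea.* For a fixed sequence $a$ and an interval $I$ of length $\Lambda$, let

$$S_a=\sum_la_l(f_l-\bar f).$$

Here the particles are numbered from the left end of $I$, and we keep the terms that only involve particles in $I$. We claim that, for each $\delta>0$ and uniformly in $a$, the sine process satisfies

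$$\operatorname{Prob}\big(|S_a|>\delta\Lambda\big)\le C_\delta\, e^{-c_\delta\sqrt\Lambda}.\tag{4.3}$$

Consider first the free Fermi ground state on a finite ring of unit density, with cyclically labelled gaps. Their law is invariant under cyclic shifts and has a density $e^{-W}$ on a simplex, with $\operatorname{Hess}W\ge2\operatorname{diag}(r_k^{-2})$. The Brascamp–Lieb inequality [17] bounds $\operatorname{Var}G$ by the expectation of $\langle\nabla G,(\operatorname{Hess}W)^{-1}\nabla G\rangle$, hence by that of $\frac12\sum_kr_k^2(\partial_{r_k}G)^2$.

If the latter sum is at most $\sigma^2$ pointwise, such a Poincaré inequality implies that $G$ deviates from its mean by more than $u$ with probability at most $Ce^{-cu/\sigma}$ [18, Section 4.4]. For $G=\sum_{l\le l_0}a_lf_l$ with $l_0\le2\Lambda$, we have $\sigma^2\le C\Lambda$. Letting the ring grow gives a bound of the form (4.3) for these sums under $\mathbb P$.

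The gaps counted from the left end of $I$ have law $r_0\,d\mathbb P$, which only changes the constants, by Cauchy–Schwarz. The number of points in $I$ is a sum of independent Bernoulli variables [19], so it exceeds $2\Lambda$ with probability at most $e^{-c\Lambda}$. A union bound over $l_0$ proves (4.3).

*Conditioning on the spins.* The entropy of $\varrho_\Lambda$ is $O(\log\Lambda)$ [20]. The spectral projection $\Pi=1(\varrho_\Lambda\ge e^{-\Lambda^{1/4}})$ therefore satisfies

$$\Pi\le e^{\Lambda^{1/4}}\varrho_\Lambda,\qquad\operatorname{tr}\varrho_\Lambda(1-\Pi)\le C\Lambda^{-1/4}\log\Lambda .$$

Return to the gas and choose $I$ uniformly at random. Intervals that meet the ends of the box are negligible. Measure the $B_k$ and the number of particles to the left of $I$. These measurements commute with all number-conserving charge operators in $I$, and they determine the sequence $a$ that enters $S_a$.

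We obtain conditional states $\varrho_a$ in $I$ whose average is $\varrho^\varepsilon_\Lambda$. If $E_a$ is the projection onto $\{|S_a|>\delta\Lambda\}$, then

$$\operatorname{tr}\varrho_aE_a\le2\operatorname{tr}\Pi E_a+2\operatorname{tr}\varrho_a(1-\Pi)\le C_\delta e^{\Lambda^{1/4}-c_\delta\sqrt\Lambda}+2\operatorname{tr}\varrho_a(1-\Pi).$$

By Lemma 9, the average of the right side tends to zero as $\varepsilon\to0$ and then $\Lambda\to\infty$. By uniform integrability, $\langle|S_a|\rangle/\Lambda$ is at most $\delta$ in this limit. The left side of (4.2) equals the average of $S_a/\Lambda$ up to an error $O(1/\Lambda)$, and $\delta$ is arbitrary. ∎

### 4.3 Proof of Theorem 4(b)

Fix $s>0$. Let $X'$ be obtained from $X$ by moving $x_k$ to $x_k+s$ and reordering, and let $1_{k,j}$ indicate that exactly $j$ particles are passed. In the representation (2.1),

$$\gamma_{\sigma\sigma'}(s)=\frac1N\sum_{k,j}(-1)^j\int1_{k,j}\,\big\langle\psi(X'),C_j^{\sigma\sigma'}\psi(X)\big\rangle\,dX,\tag{4.4}$$

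where $C_j^{\sigma\sigma'}$ acts on the spins $k,\dots,k+j$.

Let $R_k$ be a bounded real function of the relative positions of the particles within a distance $d>s$ of $x_k$, which vanishes if their number exceeds a fixed bound. It is then a function of finitely many gaps. Put

$$\Delta(R)=1+\frac1N\sum_k\int\Big(R_k^2|\psi(X)|^2-2R_k\operatorname{Re}\langle\psi(X'),\psi(X)\rangle\Big)dX .$$

By Cauchy–Schwarz, replacing $\psi(X')$ with $R_k\psi(X)$ in (4.4) costs at most $\Delta(R)^{1/2}$. Now $\Delta(R)$ is the translation average of a bounded local charge observable. By Lemma 9, it converges to its value $\Delta_F(R)$ in the Fermi sea.

We claim that $\Delta_F(R)$ can be made arbitrarily small. For the free ground state on a ring of length $N'$, the ratio $\psi(X')/\psi(X)$ is exactly

$$R^*=\prod_{i\ne k}\Big|\frac{\sin\pi(x_k+s-x_i)/N'}{\sin\pi(x_k-x_i)/N'}\Big|.$$

Given $x_k=0$, the other points form a determinantal process with an even, bounded intensity. The variance of a linear statistic $\sum\phi(x_i)$ is thus at most $C\int\phi^2$.

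For $|x|>d$ and $d$ large, the summand of $\log R^*$ is an odd function of size $O(1/|x|)$, plus $O(x^{-2})$. These points therefore contribute $O(1/d)$ to both the mean and the variance of $\log R^*$. In particular, $\log R^*$ is tight.

Weighting by $(R^*)^2$ turns the law of $\log R^*$ into that of $-\log R^*$ for the shift $-s$. Hence $(R^*)^2$ is uniformly integrable. Suitable truncations of $\prod_{0<|x_i-x_k|\le d}|1+s/(x_k-x_i)|$ thus approximate $R^*$ in $L^2$, which proves the claim.

After the replacement, (4.4) has finitely many values of $j$, and part (a) applies. Asymptotically it becomes $\sum_j(-1)^j\,\overline{1_jR}\;\omega_\rho(C_j^{\sigma\sigma'})$. The same replacement in the Fermi sea gives

$$\sum_j\big|w_j(s)-(-1)^j\,\overline{1_jR}\big|\le\Delta_F(R)^{1/2}.$$

This proves (2.3) for fixed $s$. The convergence is locally uniform, because the kinetic energy bound makes $\gamma$ uniformly Lipschitz and the series in (2.3) is equicontinuous on bounded sets. ∎

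## 5 The wave function near a collision

Fix $m$, and omit the $O(m)$ values of $k$ next to the ends of the chain. We write

$$\mathbf E[\,\cdot\,]=\frac1N\sum_k\int\cdot\;dX_\perp$$

for the average over lines. We introduce two lengths $b<\delta$. In this section and the next, $o(1)$ denotes a quantity that vanishes when $\varepsilon\to0$, $b\to0$ and $\delta\to0$, in this order.

Choose a smooth $\eta_0$ with values in $[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On a $k$-line, let

$$\eta(X_\perp)=\prod_{0<|i|\le m+1}\eta_0(r_{k+i}/\delta),$$

where the gaps are evaluated at $r=0$. Choose also a real $\kappa\in C_c^\infty(\frac12,1)$ with $\int y\,\kappa(y)\,dy=1$. We define the *slope* $\chi$ and the *remainder* $\zeta$ by

$$\chi=\eta\int b^{-2}\kappa(r/b)\,\psi(r,X_\perp)\,dr,\qquad p(y):=\varepsilon^{-1}\psi(\varepsilon y,X_\perp)=F(y)\chi+\zeta(y).\tag{5.1}$$

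Finally, let $\|\zeta\|_\lambda^2=q_\lambda(\zeta)+\int_0^\lambda(1+y)^{-2}|\zeta|^2dy$.

**Proposition 10.** *The following hold for states of low energy.*

*(a) If the spin operators $B_k$ have norm at most $1$ and act within a fixed distance of $k$, then*

$$\frac1N\sum_k\Big|\int\langle\chi,B_k\chi\rangle\,dX_\perp-\frac{\pi^2}{3}\langle B_k\rangle\Big|=o(1).$$

*(b) For every $\lambda\ge1$, $\mathbf E\|\zeta\|^2_\lambda\le C+o(1)$, with $C$ independent of $\lambda$.*

*(c) $\langle h\rangle/N\le e+o(1)$.*

*Proof.* **Step 1: good and bad lines.** For $i\not\equiv k,k+1$ modulo $N$, let $\nu_i$ be the distance from $i$ to $\{k,k+1\}$, and put

$$Z_k=\sum_i\big(|x_i-\bar x|+\varepsilon\nu_i\big)^{-2}.$$

Fix $M\ge1$, and call a $k$-line *good* if $Z_k\le M$ and *bad* otherwise. For small $\varepsilon$, the other particles are at distance at least $\frac12M^{-1/2}$ from $\bar x$ on a good line. There (3.5) gives

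$$\Big|g_k-\frac1{r+\ell}\Big|\le CM(r+\ell)\qquad\text{for }r\le cM^{-1/2}.\tag{5.2}$$

We claim that

$$\limsup_{\varepsilon\to0}\mathbf E\Big[1_{\rm bad}\int_0^b|\psi|^2dr\Big]\le\frac{Cb^3}{M}.\tag{5.3}$$

Jensen's inequality gives $(s_1+\dots+s_\nu)^{-2}\le\nu^{-3}\sum_l s_l^{-2}$. By (3.7), the terms of $Z_k$ with $\nu_i>\nu$ therefore have mean at most $C/\nu$, which is negligible for large $\nu$.

To the other terms we apply (4.1), after dropping $\varepsilon\nu_i$. The three-point function of the sine process at $(-\frac r2,\frac r2,x)$ is at most $Cr^2\min(1,x^2)$ for $|x|\ge r/2$. The $\mathbb P$-expectation of $1_{\{r_k\le b\}}\sum_i|x_i-\bar x|^{-2}$ is thus at most $Cb^3$, and Markov's inequality proves (5.3).

**Step 2: the slope.** On good lines, define

$$\chi^\circ=(\sqrt\varepsilon-\varepsilon\mathsf A)^{-1}\psi(\sqrt\varepsilon,X_\perp).$$

Take $\ell=\varepsilon$. By (5.2), $U$ is a constant multiple of $(r+\ell)e^{O(M(r+\ell)^2)}$ along the line. We integrate $\partial_r(\psi/U)=D_k\psi/U$ from $\sqrt\varepsilon$ to $r$ and use Cauchy–Schwarz and (3.8). For $\sqrt\varepsilon\le r\le cM^{-1/2}$, this gives

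$$\Big|\frac{\psi(r)}r-\chi^\circ\Big|\le C(Mr^2+\sqrt\varepsilon)|\chi^\circ|+\xi,\qquad\mathbf E\,\xi^2\le C\sqrt\varepsilon,\tag{5.4}$$

where $\xi^2=C\varepsilon^{-1/2}\int|D_k\psi|^2dr$. In particular,

$$|\chi^\circ|^2\le C_M\int_0^{cM^{-1/2}}|\psi|^2dr+C\xi^2 .\tag{5.5}$$

By (3.7), the region $r\le\sqrt\varepsilon$ has weight $O(\varepsilon)$. Integrating (5.4) up to $r=b$ and using (5.3), we can thus replace $\int_{\rm good}\langle\chi^\circ,B_k\chi^\circ\rangle$ with $3b^{-3}\langle1_{\{r_k\le b\}}B_k\rangle$, at an average cost $C/M+o(1)$. Since $\mathbb P(r_0\le b)=\frac{\pi^2}{9}b^3+O(b^5)$, Theorem 4(a) yields

$$\frac1N\sum_k\Big|\int_{\rm good}\langle\chi^\circ,B_k\chi^\circ\rangle\,dX_\perp-\frac{\pi^2}{3}\langle B_k\rangle\Big|\le\frac CM+o(1).\tag{5.6}$$

Furthermore,

$$\mathbf E\,\big|\chi-1_{\rm good}\chi^\circ\big|^2\le\frac CM+o(1).\tag{5.7}$$

On bad lines this follows from (5.3), because $|\chi|^2\le Cb^{-3}\int_0^b|\psi|^2$. On good lines with $\eta=1$ it follows from (5.4). The lines with $\eta\ne1$ have weight $O(\delta^2)$ by (3.7), so on the good ones we can use (5.4) and (5.5). As $M$ is arbitrary, (5.6) and (5.7) prove (a).

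**Step 3: the energy.** Now take $\ell=\lambda\varepsilon$. For small $\varepsilon$, a pair on a good line with $r\le\sqrt\varepsilon$ shares no particle with another pair at distance at most $\sqrt\varepsilon$. Hence, pointwise,

$$|D\psi|^2\ge\sum_k\Big(2\cdot 1_{\rm good}1_{\{r_k\le\sqrt\varepsilon\}}+1_{\rm bad}1_{\{r_k\le\ell\}}\Big)|D_k\psi|^2 .$$

In the good terms we replace $g_k$ with $1/(r+\ell)$. By (5.2), (3.7) and (3.8), this changes their integral by $o(\varepsilon N)$.

Put $Y=\varepsilon^{-1/2}$ and $\zeta^\circ=p-F\chi^\circ$, so that $\zeta^\circ(Y)=0$. Together with its potential energy, a good line contributes $\varepsilon$ times

$$\begin{aligned}\int_0^Y2\Big|p'-\frac p{y+\lambda}\Big|^2+\langle p,Vp\rangle&\ge q_Y(p)-\frac{2|p(Y)|^2}{Y+\lambda}\\&=q_Y(\zeta^\circ)+2\Big\langle\chi^\circ,\frac{(Y-\mathsf A)(\lambda+\mathsf A)}{Y+\lambda}\chi^\circ\Big\rangle .\end{aligned}$$

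Here we used partial integration and (3.2). By (5.6), the average of the last term is

$$\frac{2\pi^2}{3}\lambda+\frac{\langle h\rangle}N+O(\lambda/M)+o(1).$$

The term proportional to $\lambda$ cancels the one in (3.8), and we arrive at

$$\frac{\langle h\rangle}N+\mathbf E\big[1_{\rm good}\,q_Y(\zeta^\circ)\big]+\frac1\varepsilon\mathbf E\Big[1_{\rm bad}\int_0^\ell|D_k\psi|^2dr\Big]\le e+\frac C\lambda+\frac{C\lambda}M+o(1).\tag{5.8}$$

Letting $M\to\infty$ and then $\lambda\to\infty$ proves (c).

**Step 4: the remainder.** Take $M\ge\lambda$. On good lines, (3.3) and Hardy's inequality give $\|\zeta^\circ\|_\lambda^2\le Cq_Y(\zeta^\circ)$.

On bad lines, $U$ varies by a bounded factor for $r\le\ell$, since $|g_k|\le C/\ell$. Applying (3.4) to $\psi/U$, we get

$$\varepsilon\|p\|^2_\lambda\le C\Big(\int_0^\ell|D_k\psi|^2dr+\varepsilon^{-1}|\psi(0)|^2+\int\langle\psi,V_\varepsilon^{k,k+1}\psi\rangle\,dr\Big).$$

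By (5.8) and (3.7), the averages of $1_{\rm good}\|\zeta^\circ\|_\lambda^2$ and $1_{\rm bad}\|p\|_\lambda^2$ are at most $C+o(1)$, with $C$ independent of $\lambda$. On each line, $\zeta$ differs from the relevant one of these functions by $F(1_{\rm good}\chi^\circ-\chi)$. By (5.7), this difference contributes at most $C\lambda/M+o(1)$, which proves (b). ∎

*Proof of Corollary 6.* By Remark 3, the ground state has low energy. The lower bound is Proposition 10(c), and the upper bound is the theorem in [1, Section 4]. ∎

## 6 Dynamics and equilibrium

### 6.1 Averaging out the remainder

Let $u(y)$ be a compactly supported function with values in the matrices on the spins $k-m,\dots,k+m+1$, with admissible columns. Define an operator by

$$T_u\psi(r,X_\perp)=\varepsilon\,u(r/\varepsilon)\,\chi(X_\perp),$$

with $\chi$ as in (5.1). For small $\varepsilon$, the cut-off $\eta$ keeps the particles carrying these spins away from all collisions except that of the pair $k,k+1$. Hence $T_u$ and $T_u^*$ are bounded on the form domain. Moreover, $\|T_u\|=O(\varepsilon^{3/2})$, where constants in $O(\cdot)$ may now depend on $u$, $b$ and $\delta$.

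Put $\|\psi\|_{(k)}^2=\|\psi\|^2+\sum_{|i-k|\le m+2}\|\partial_i\psi\|^2$. For $\phi,\psi$ in the form domain, we have

$$Q(\phi,T_u\psi)-Q(T_u^*\phi,\psi)=\varepsilon\int q(p_\phi,u\chi)\,dX_\perp+O(\varepsilon^{3/2})\|\phi\|_{(k)}\|\psi\|_{(k)},\tag{6.1}$$

where $p_\phi(y)=\varepsilon^{-1}\phi(\varepsilon y,X_\perp)$.

To see this, note that the main term is the relative kinetic and potential energy of the pair in $Q(\phi,T_u\psi)$. In $Q(T_u^*\phi,\psi)$, the pair's potential vanishes and $\|\partial_rT_u^*\phi\|=O(\varepsilon^{3/2})\|\phi\|$. The derivatives in $X_\perp$ cancel between the two forms, except when they fall on $\eta$, which gives another error of the stated size. All other potentials either vanish on the relevant supports or commute with $T_u$.

**Lemma 11.** *Let*

$$\mathcal S(\zeta,\chi)=\int_0^\lambda\langle\zeta,\alpha_0\chi\rangle+\langle\zeta',\alpha_1\chi\rangle\,dy,$$

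*where $\alpha_0,\alpha_1$ are fixed square-integrable matrix functions on the spins $k-m,\dots,k+m+1$. Along the evolution $e^{-itH/\varepsilon}$ of a low-energy state, uniformly for $|t|\le t_0$,*

$$\frac1N\sum_k\Big|\int_0^t\!\int\mathcal S(\zeta,\chi)\,dX_\perp\,dt'\Big|=o(1).$$

*Proof.* We have

$$\frac{d}{dt}\langle\psi,T_u\psi\rangle=\frac i\varepsilon\big(Q(\psi,T_u\psi)-Q(T_u^*\psi,\psi)\big).$$

The time integral of the left side is $O(\varepsilon^{3/2})$. Also, $q(F\chi,u\chi)=0$ by (3.1), and the average of $\|\psi\|^2_{(k)}$ over $k$ is bounded. So (6.1) proves the statement with $q(\zeta,u\chi)$ in place of $\mathcal S(\zeta,\chi)$.

By (3.3), the admissible functions with $q<\infty$ form a Hilbert space with inner product $q$, on which $\mathcal S(\cdot,\chi)$ is continuous. Thus $\mathcal S(\zeta,\chi)=q(\zeta,u_0\chi)$ for a matrix function $u_0$ with columns in this space.

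Compactly supported functions are dense: make a function constant beyond some point, and then bring it linearly to zero over a long distance. If $u$ is supported in $[0,\lambda']$ with $\lambda'\ge\lambda$, we continue $\zeta$ as a constant beyond $\lambda'$ and find

$$|\mathcal S(\zeta,\chi)-q(\zeta,u\chi)|\le C\,q(u-u_0)^{1/2}\|\zeta\|_{\lambda'}|\chi| .$$

The bound in Proposition 10(b) does not depend on $\lambda'$, so the average of the right side can be made arbitrarily small. ∎

### 6.2 Proof of Theorem 2

We may assume that $O$ is self-adjoint and acts on $m$ spins. For $\lambda\ge2$, let $\theta(y)=\log y/\log\lambda$ on $[1,\lambda]$, with $\theta=0$ below and $\theta=1$ above this interval. Put

$$\Theta=\prod_{k=j}^{j+m}\theta(r_k/\varepsilon).$$

On the support of $\Theta$, the particles $j+1,\dots,j+m$ do not interact with any particle. Hence $\Theta O_j$ is bounded on the form domain and commutes with the potential, and

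$$\frac d{dt}\langle\Theta O_j\rangle=\frac2\varepsilon\int\nabla\Theta\cdot\operatorname{Im}\langle\psi,O_j\nabla\psi\rangle=4\sum_{k=j}^{j+m}\iint\Theta^{(k)}\theta'(y)\operatorname{Im}\langle p,O_jp'\rangle\,dy\,dX_\perp .\tag{6.2}$$

Here $\Theta^{(k)}$ is the product without its $k$-th factor. For small $\varepsilon$, it equals $1$ wherever $\chi\ne0$ and $y\le2\lambda$.

Insert $p=F\chi+\zeta$ in (6.2). There are three kinds of terms.

- Since $F=y-\mathsf A$ on the support of $\theta'$ and $\int\theta'=1$, the terms without $\zeta$ give $2\sum_k\int\langle\chi,i[\mathsf A^{k,k+1},O_j]\chi\rangle\,dX_\perp$. By Proposition 10(a), this is $\langle i[h,O_j]\rangle$, up to an error that is $o(1)$ on average over $j$.
- The terms linear in $\zeta$ are covered by Lemma 11.
- The terms quadratic in $\zeta$ are bounded by $C\|\zeta\|_\lambda^2/\log\lambda$, since $\theta'=1/(y\log\lambda)$. By Proposition 10(b), their average is at most $C/\log\lambda+o(1)$.

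By (3.7), $\langle1-\Theta\rangle$ is $O(\lambda^2\varepsilon^2)$ on average over $j$. We integrate (6.2) in time, take the limits, and finally let $\lambda\to\infty$. This gives

$$\sup_{|t|\le t_0}\frac1N\sum_j\Big|\langle O_j\rangle_t-\langle O_j\rangle_0-\int_0^t\langle i[h,O_j]\rangle_{t'}\,dt'\Big|\longrightarrow0\tag{6.3}$$

for every local $O$.

It remains to solve these equations. Let $h_l$ contain the terms of $h$ within distance $l$ of the support of $O_j$, and put $O^l(t)=e^{ith_l}O_je^{-ith_l}$. For $|t|\le t_0$, the Lieb–Robinson bound for nearest-neighbour chains [21] gives

$$\big\|[h-h_l,O^l(t)]\big\|+\big\|O^l(t)-e^{ith}O_je^{-ith}\big\|\le C(t_0)e^{-l}.$$

The operators $O^l(t)$ lie in a fixed finite-dimensional algebra. Applying (6.3) to a basis of this algebra and integrating by parts in $t'$, we obtain

$$\langle O_j\rangle_t-\langle O^l(t)\rangle_0=\int_0^t\big\langle i[h-h_l,O^l(t-t')]\big\rangle_{t'}\,dt',$$

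up to an error whose absolute value tends to zero on average over $j$. Letting $l\to\infty$ completes the proof. ∎

### 6.3 Proof of Theorem 5

In the rescaled units, the temperature is $\varepsilon/\beta_\rho$. The entropy of any state is at most

$$\langle H\rangle+\log\operatorname{tr}e^{-H}\le\langle H\rangle+CN,$$

by comparison with the free gas. The Gibbs variational principle and Remark 3 then show that the Gibbs state has low energy. Ground states have low energy by Remark 3. All these states are stationary, so Lemma 11 holds without the time integral.

Let $\omega$ be a limit point of $\omega_\rho$. It is translation invariant, and by (6.3) it satisfies $\omega([h,O])=0$ for all local $O$. In particular, $\omega(O^*[h,O])$ is real.

For a bounded operator $T$ on the form domain, Jensen's inequality in an eigenbasis of $H$ gives the energy–entropy inequality

$$\frac{\beta_\rho}{\varepsilon}\langle T^*[H,T]\rangle\ge\langle T^*T\rangle\log\frac{\langle T^*T\rangle}{\langle TT^*\rangle}.\tag{6.4}$$

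In a ground state, we use $\langle T^*[H,T]\rangle\ge0$ instead.

Let $O$ be any operator on $m$ spins. Let $\vartheta$ equal $1$ on $[0,\lambda]$ and decrease linearly to $0$ on $[\lambda,2\lambda]$. We choose

$$T=\Theta O_j+\sum_{k=j}^{j+m}T_{u_k},\qquad u_k=\vartheta\,\big(F^{k,k+1}O_j-\theta\,O_jF^{k,k+1}\big).$$

On average over $j$, $\langle T^*T\rangle$ and $\langle TT^*\rangle$ converge to $\omega(O^*O)$ and $\omega(OO^*)$.

For an eigenfunction $\psi$ of $H$, put $\phi=(2\Theta O_j+\sum_kT_{u_k})\psi$. The eigenvalue equation gives

$$\langle T^*[H,T]\rangle=\int|\nabla\Theta|^2|O_j\psi|^2+\operatorname{Re}\sum_k\Big(Q(\phi,T_{u_k}\psi)-Q(T_{u_k}^*\phi,\psi)\Big).$$

We have $|\nabla\Theta|^2\le2\varepsilon^{-2}\sum_k\theta'(r_k/\varepsilon)^2$, since the cross terms are non-positive. By (3.7), the average of $\|\phi\|_{(k)}^2$ stays bounded as $\varepsilon\to0$. For small $\varepsilon$, the functions $T_{u_k}\psi$ with different $k$ have disjoint supports.

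We apply (6.1) and drop the indices $j,k$. Up to $o(1)$ on average, $\varepsilon^{-1}\langle T^*[H,T]\rangle$ is bounded by the sum over $k$ and the integral over $X_\perp$ of

$$2\int\theta'^2|Op|^2dy+\operatorname{Re}q(2\theta Op+u\chi,u\chi).\tag{6.5}$$

Insert $p=F\chi+\zeta$ once more. The terms linear in $\zeta$ vanish by Lemma 11, and the quadratic term is at most $C\|\zeta\|^2_\lambda/\log^2\lambda$.

To compute the remaining part, put $Y=2\lambda$ and

$$v=(\theta OF+u)\chi=\big(FO+(1-\vartheta)[\mathsf A,O]\big)\chi.$$

With $p=F\chi$, expression (6.5) equals $q_Y(v)-\operatorname{Re}q_Y(\theta^2O^*OF\chi,F\chi)$. By (3.1),

$$q_Y(v)=2\langle O\chi,(Y-\mathsf A)O\chi\rangle+4\operatorname{Re}\langle O\chi,[\mathsf A,O]\chi\rangle+\frac2\lambda\big|[\mathsf A,O]\chi\big|^2$$

and

$$q_Y(\theta^2O^*OF\chi,F\chi)=2\langle O^*O(Y-\mathsf A)\chi,\chi\rangle .$$

The terms proportional to $Y$ cancel, leaving

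$$2\operatorname{Re}\langle\chi,O^*[\mathsf A,O]\chi\rangle+O(\lambda^{-1})|\chi|^2.$$

By Proposition 10(a), its sum over $k$, integrated and averaged over $j$, converges to $\omega(O^*[h,O])+O(\lambda^{-1})$.

We now average (6.4) over $j$, using that $x\log(x/y)$ is jointly convex, lower semicontinuous and at least $x-y$. We take the limits and let $\lambda\to\infty$. For $\beta<\infty$, the result is

$$\beta\,\omega(O^*[h,O])\ge\omega(O^*O)\log\frac{\omega(O^*O)}{\omega(OO^*)}$$

for all local $O$. These inequalities characterize the KMS states at inverse temperature $\beta$ [21, Theorem 5.3.15], and a finite-range spin chain has exactly one such state [22]. This proves (a).

For $\beta=\infty$, we obtain $\omega(O^*[h,O])\ge0$ for all local $O$. This is the definition of a ground state of the infinite chain, which proves (b). ∎
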